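\documentclass[reqno,11pt,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\sE}{{\mathsf{E}}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bom}{\boldsymbol{\omega}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
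\newenvironment{prf}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}

\title{Scaling limits of Chebyshev polynomials at an arbitrary edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the local scaling limits of the Chebyshev polynomials of an arbitrary infinite compact set $\sE\subset\bbR$ at an arbitrary point of $\sE$. Each tangent set of $\sE$ determines a circle of entire functions, and up to dilation there are no other nonconstant limits. Buchecker and Eichinger found the limits at a gap edge which is the endpoint of an interval in $\sE$. We show that their asymptotics hold at some scale if and only if $\sE$ is not porous at the edge, and at the scale $n^{-2}$ if and only if the Green's function is H\"older continuous of order $1/2$ there. For finite unions of intervals we compute the parameter in their formula.
\end{abstract}
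\maketitle

\section{Introduction}
This paper is about the behavior of Chebyshev polynomials on the scale of their zero spacing, without regularity assumptions on the underlying set. Throughout, $\sE\subset\bbR$ is compact and infinite, and $T_n$ is the polynomial of degree $n$ with the largest positive leading coefficient among those bounded by $1$ on $\sE$. We put $\sE_n=T_n^{-1}([-1,1])$. A gap of $\sE$ is a component of $\overline\bbR\setminus\sE$, the unbounded one being written $(\max\sE,\min\sE)$. The Green's function and the equilibrium measure are $g_\sE$ and $\mu_\sE$, with $g_\sE\equiv\infty$ if $\sE$ is polar. Convergence of entire functions is always locally uniform on $\bbC$.

Away from $\sE$, the asymptotics of $T_n$ have a long history; see \cite{Widom,CSZ1}. Local asymptotics are recent. Lubinsky \cite{Lub} obtained cosine limits in the interior of $\sE$, and Buchecker and Eichinger \cite{BE} obtained a circle of limits at a gap edge. Both results require an interval inside $\sE$. More is known for orthogonal polynomials. Eichinger, Luki\'c and Woracek \cite{ELW} characterized the classical universality limits by tangent measures, and limit cycles for self-similar measures were found in \cite{EKLY}. We will see that for Chebyshev polynomials the tangent \emph{set} takes over this role.

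Let us first recall the theorem of \cite{BE}. Let
\[
\Upsilon=\bbR\cup\{m+iy: m\in\bbZ,\ 0\le y\le\infty\},
\]
topologized as a line which descends from $m+i\infty$ to $m$, runs along $[m,m+1)$ and continues at $m+1+i\infty$. For finite $\tau\in\Upsilon$ and $m=\lfloor\Re\tau\rfloor$, let $\Pi(\tau)$ be the quarter plane $\{\Im w>0,\ \Re w<m+1\}$ with the slit $(m,m+i\Im\tau]$ removed. Let $\Pi(m+i\infty)=\{\Im w>0,\ \Re w<m\}$. Let $\Theta(\cdot,\tau):\bbC_+\to\Pi(\tau)$ be the conformal map with $\Theta(z,\tau)\sim2i\sqrt z$ at infinity and $\Theta(0,\tau)=\Re\tau$, on the left side of the slit if there is one. Then
\[
C_\tau(z)=\cos(\pi\Theta(z,\tau))
\]
is entire and depends only on the class of $\tau$ in the circle $\Upsilon/2\bbZ$.

Likewise $T_n=\cos(\pi\vt_n)$ for a conformal map $\vt_n$ onto a comb; see Section \ref{sec:prelim}. Fix a gap $(a,b)$ of $\sE$. If $a$ is the left endpoint of a gap of $\sE_n$, let $\tau_n$ be the tip of the corresponding slit, or $\vt_n(a)+i\infty$ for the unbounded gap. Otherwise let $\tau_n=\vt_n(a)$. Put
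\begin{equation}\label{eq:q}
q=\frac1{2\pi}\lim_{x\downarrow0}\frac{g_\sE(a+x)}{\sqrt x}\in(0,\infty].
\end{equation}
The limit always exists (Proposition \ref{prop:markov}). If $[a-\delta,a]\subset\sE$ for some $\delta>0$, then $q$ is finite, the density of $\mu_\sE$ behaves like $q/\sqrt{a-x}$, and \cite[Theorem 1.1]{BE} states that
\begin{equation}\label{eq:BE}
\lim_{n\to\infty}\left(T_n\left(a+\frac z{(nq)^2}\right)-C_{\tau_n}(z)\right)=0.
\end{equation}

To remove the hypothesis we need a larger supply of limit functions. Let $\cF$ be the space of nonempty closed subsets of $\bbR$, where $F_k\to F$ means $\dist(x,F_k)\to\dist(x,F)$ for every $x$. Fix a metric $d$ for this convergence. The sets containing $0$ form a compact subspace. The \emph{tangent sets} of $\sE$ at $\xi\in\sE$ are the limit points of $(\sE-\xi)/r$ as $r\downarrow0$; they form the set $\Tan(\sE,\xi)$.

A \emph{Chebyshev function} of $F\in\cF$ is a constant in $[-1,1]$, or a nonconstant real entire function $f$ such that
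\begin{enumerate}
\item[(C1)] $f^{-1}([-1,1])\subset\bbR$;
\item[(C2)] $|f|\le1$ on $F$;
\item[(C3)] between any two consecutive zeros of $f$ there is a point of $F$ at which $|f|=1$.
\end{enumerate}
We denote this class by $\cT(F)$. Entire functions with such alternation properties solve the extremal problems of Sodin and Yuditskii \cite{SY}. Our first result says that, whatever the set $F$, they depend on exactly two real parameters.

\begin{theorem}\label{thm:unique}
For every $F\in\cF$ and $w\in\bbC$ there is exactly one $f\in\cT(F)$ with $f(i)=w$. Denote it by $T(\cdot;F,w)$. The map $(F,w)\mapsto T(\cdot;F,w)$ is continuous.
\end{theorem}

One parameter is used up by the choice of scale. The other one is a phase. This gives the version of \eqref{eq:BE} with no hypothesis.

\begin{theorem}\label{thm:general}
Let $\xi\in\sE$. Define $r_n>0$ by $|T_n(\xi+ir_n)|=2$ and put $w_n=T_n(\xi+ir_n)$. Then $r_n\to0$, and there are $F_n\in\Tan(\sE,\xi)$ such that
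\begin{equation}\label{eq:general}
\lim_{n\to\infty}\big(T_n(\xi+r_nz)-T(z;F_n,w_n)\big)=0.
\end{equation}
Any tangent sets with $d(F_n,(\sE-\xi)/r_n)\to0$ may be used. Moreover, if $n_k\to\infty$ and $T_{n_k}(\xi+\rho_kz)$ converges for some $\rho_k>0$, then the limit is a Chebyshev function of a tangent set.
\end{theorem}

The functions $C_\tau$ belong to the tangent set $\bbR_-=(-\infty,0]$. The next theorem gives the exact range of validity of the asymptotics of \cite{BE}. The scale is expressed by the Markov factor
\[
M_n=\max\{|P'(a)|:\ \deg P\le n,\ \|P\|_\sE\le1\}.
\]
Right gap edges are covered by reflection.

\begin{theorem}\label{thm:edge}
Let $(a,b)$ be a gap of $\sE$. The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\dist(a-t,\sE)=o(t)$ as $t\downarrow0$;
\item $T_n(a+\rho_nz)-C_{\sigma_n}(z)\to0$ for some $\rho_n>0$ and $\sigma_n\in\Upsilon$;
\item $T_n(a+2\pi^2z/M_n)-C_{\tau_n}(z)\to0$.
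\end{enumerate}
In {\rm(ii)} necessarily $\rho_nM_n\to2\pi^2$. Furthermore, for $0<c<\infty$, the relation $T_n(a+z/(nc)^2)-C_{\tau_n}(z)\to0$ holds if and only if $c=q$. In particular, \eqref{eq:BE} holds whenever $q<\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item Condition (i) of Theorem \ref{thm:edge} says that $\sE$ is not porous to the left of $a$. It involves neither measure nor capacity. It holds at $a=0$ for the countable set $\{0\}\cup\{-1/k:k\in\bbN\}$, where $q=\infty$ and the scale is $o(n^{-2})$.
\item Finiteness of $q$ was studied by Carleson and Totik \cite{CT} and by Totik \cite{Tot}. For instance, $\int_0^1t^{-3}\,|[a-t,a]\setminus\sE|^2\,dt<\infty$ is sufficient \cite{Tot}. Hence \eqref{eq:BE} holds for many nowhere dense sets.
\item For the middle third Cantor set $\sE$ and $\xi=0$, the tangent sets are the dilates of $F=\bigcup_k3^k\sE$. So $T_n(r_nz)$ approaches the family $T(z;sF,w)$, $1\le s<3$, $|w|=2$. This is a counterpart of the limit cycles in \cite{EKLY}.
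\item By uniqueness, $\cT(\bbR)$ consists of the functions $\cos(cz+\phi)$. Thus \eqref{eq:general} gives cosine limits, as in \cite{Lub}, at every Lebesgue density point of $\sE$.
\end{enumerate}
\end{remark}

Label the zeros of $T_n$ to the left of $a$ by $\dots<x_{-1}^{(n)}<x_0^{(n)}\le a$. The following corollary extends the spacing estimate of \cite[Corollary 1.3]{BE}. It applies at every gap edge of the Cantor set.

\begin{corollary}\label{cor:zeros}
Let $(a,b)$ be a gap of $\sE$. Assume that for some $L>1$ the interval $[a-Lt,a-t]$ meets $\sE$ for all small $t>0$. Then $x_l^{(n)}-x_j^{(n)}\asymp1/M_n$ for any fixed $j<l\le0$.
\end{corollary}

The parameter $\tau_n$ is defined through $T_n$ itself. We do not compute it for general sets, but we can do so for finite unions of intervals. Let $K$ and $E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and set
\begin{equation}\label{eq:param}
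s=\frac{K(2E-(1-k^2)K)}{2\pi},\quad \lambda=\frac{K(K-E)}{\pi^2},\quad u=\frac{k^2K^2}{\pi^2},\quad v=\frac{K^2}{\pi^2}.
\end{equation}
As $k$ increases, $s$ increases from $\pi/8$ to $\infty$. Define
\[
\Psi(z,s)=\begin{cases}
\cosh\big(2\pi\sqrt{z-2s/\pi}\big),&0\le s\le\pi/8,\\[3pt]
-\cosh\Big(\pi\int_0^z\frac{(\zeta-\lambda)\,d\zeta}{\sqrt{\zeta(\zeta-u)(\zeta-v)}}\Big),&\pi/8<s<\infty,\\[3pt]
-\cosh(2\pi\sqrt z),&s=\infty.
\end{cases}
\]
The functions $\pm\Psi(\cdot,s)$ are exactly the functions $C_\tau$ (Lemma \ref{lem:kappa}).

Let $\sE=[b_0,a_0]\setminus\bigcup_{j=1}^p(a_j,b_j)$ consist of $p+1$ nondegenerate intervals, with the bounded gaps numbered in any order. Let $\omega_k$ be the harmonic measure of $\sE\cap[b_k,\infty)$ in $\overline\bbC\setminus\sE$, and let $\bom=(\omega_1,\dots,\omega_p)$. The Jacobi inversion problem
\begin{equation}\label{eq:JIP}
n\bom(\infty)=N_n+\sum_{j=1}^p\big(\bom(y_{n,j})-\bom(a_j)\big),\qquad N_n\in\bbZ^p,\quad y_{n,j}\in[a_j,b_j),
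\end{equation}
has exactly one solution. It is known to govern the zeros of $T_n$ in the open gaps \cite{Widom,Peh}. We show that it also governs the edge.

\begin{theorem}\label{thm:phase}
In this setting, with $a=a_1$,
\[
\lim_{n\to\infty}\left(T_n\left(a+\frac z{(nq)^2}\right)-(-1)^{N_{n,1}}\Psi\big(z,nq\sqrt{y_{n,1}-a}\big)\right)=0.
\]
\end{theorem}

For two intervals, \cite[Theorem 1.4]{BE} shows that all $C_\tau$ occur as limits for a dense $G_\delta$ set of endpoints. We can decide exactly when this happens. Here $\{x\}=x-\lfloor x\rfloor$.

\begin{corollary}\label{cor:two}
Let $\sE=[-1,a]\cup[b,1]$ with $-1<a<b<1$, and put
\[
\alpha=\mu_\sE([b,1]),\qquad \gamma=\frac1{2\pi}\int_a^b\sqrt{\frac{t-a}{(1-t^2)(b-t)}}\,dt.
\]
Then
\begin{equation}\label{eq:two}
\lim_{n\to\infty}\left(T_n\left(a+\frac z{(nq)^2}\right)-(-1)^{\lfloor n\alpha\rfloor}\Psi\big(z,\gamma n\{n\alpha\}\big)\right)=0.
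\end{equation}
Every $C_\tau$ is a subsequential limit of $T_n(a+z/(nq)^2)$ if and only if
\begin{equation}\label{eq:dioph}
\inf\{n(n\alpha-m):\ n\in\bbN,\ m\text{ odd},\ m<n\alpha\}=0.
\end{equation}
For each $b$, this holds for Lebesgue almost every $a$.
\end{corollary}

For rational $\alpha$, formula \eqref{eq:two} leaves only the limits $\pm\cosh(2\pi\sqrt z)$. For quadratic irrational $\alpha$ there are countably many limits, because the finite limit points of $n\{n\alpha\}$ form a discrete set; see Dhanda and Haynes \cite{DH}, who also treat almost every $\alpha$.

The proofs combine compactness with a uniqueness theorem, as do those in \cite{ELW,EKLY}. That rescaled combs should converge was already suggested in \cite{BE}. The main point is uniqueness in Theorem \ref{thm:unique}. Its proof is modeled on de Branges' ordering theorem \cite{dB}, with interpolation at alternation points in place of Hilbert space arguments.

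Section \ref{sec:prelim} collects the tools. Section \ref{sec:cheb} contains the proof of Theorem \ref{thm:unique}. Theorems \ref{thm:general} and \ref{thm:edge} and Corollary \ref{cor:zeros} are proved in Section \ref{sec:scaling}, and Theorem \ref{thm:phase} and Corollary \ref{cor:two} in Section \ref{sec:finite}.

\section{Preliminary}\label{sec:prelim}
\subsection{Comb mappings and potential theory}
Let $\cM$ be the class of nonconstant real entire functions satisfying (C1). By a theorem of Marchenko and Ostrovskii \cite{MO}, see \cite[Section 2]{EY}, every $f\in\cM$ lies in the Laguerre--P\'olya class and has the form $f=\cos(\pi\vt)$. Here $\vt=\vt_f$ maps $\bbC_+$ conformally onto a comb
\[
\{k_-<\Re w<k_+,\ \Im w>0\}\setminus\bigcup_{k_-<k<k_+}\{k+iy:0<y\le h_k\},
\]
with $k_\pm\in\bbZ\cup\{\pm\infty\}$, $0\le h_k<\infty$ and $\vt(\infty)=\infty$. The map $\vt$ is unique up to adding an even integer. It extends continuously to $\bbR$, where $\Re\vt$ is nondecreasing. If both $k_\pm$ are finite, $f$ is a polynomial.

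The zeros of $f$ are simple; they are the points $x_k=\vt^{-1}(k+\frac12)$. The part of $(x_{k-1},x_k)$ where $|f|\ge1$ is a closed interval, possibly a point, which is mapped onto the $k$-th slit. We call its endpoints the \emph{base points} of the slit. They are the only points of $(x_{k-1},x_k)$ with $|f|=1$. So (C3) says that every slit has a base point in $F$.

The subharmonic function $G_f=g_{[-1,1]}\circ f$ equals $\pi\Im\vt$ in $\bbC_+$. Its Riesz measure is $d\Re\vt$ on $\bbR$, and
\begin{equation}\label{eq:G}
\sinh G_f\le|f|\le\cosh G_f.
\end{equation}
If $f$ is a polynomial of degree $n$ and $A=f^{-1}([-1,1])$, then $G_f=ng_A$ and $d\Re\vt=n\,d\mu_A$.

\begin{lemma}\label{lem:M}
Let $f,f_k\in\cM$.
\begin{enumerate}[{\rm(i)}]
\item The function $f$ is of bounded type in $\bbC_+$, and $y\mapsto|f(x+iy)|$ increases strictly to $\infty$ on $[0,\infty)$. The limit $\ell_f=\lim_{y\to\infty}y^{-1}\log|f(iy)|$ exists and is finite.
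\item If $f_k(i)$ is bounded, then $\{f_k\}$ is locally bounded in $\bbC$.
\item If $f_k\to f$, then, after adding even integers, $\vt_{f_k}\to\vt_f$ locally uniformly on $\bbR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $f=(1+B^2)/(2B)$ with $B=e^{i\pi\vt}$ bounded. Monotonicity follows from the Laguerre--P\'olya product, since $f$ has at least one zero. By \eqref{eq:G}, $\log|f(iy)|=G_f(iy)+O(1)$, and $G_f(iy)/y$ converges because $G_f$ is positive and harmonic in $\bbC_+$.

(ii) By \eqref{eq:G} and Harnack's inequality, $\{f_k\}$ is locally bounded in $\bbC_+$. Now use (i) and symmetry.

(iii) We have $G_{f_k}\to G_f$ locally uniformly, so the imaginary parts converge and the Riesz measures converge vaguely. The limit measure has no atoms. Hence the real parts converge locally uniformly up to additive constants. A zero $x$ of $f$ is the limit of zeros $x^{(k)}$ of $f_k$ at which the derivative has the same sign. Thus $\vt_{f_k}(x^{(k)})\in\vt_f(x)+2\bbZ$, which fixes the constants.
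\end{proof}

For $f\in\cM$ with $|f(0)|\le1$ we define $\tau(f)\in\Upsilon/2\bbZ$ as follows. If $0$ is the left endpoint of a component $I$ of $\{x\in\bbR:|f(x)|>1\}$, then $\tau(f)=\vt(0)+i\sup_I\Im\vt$. Otherwise $\tau(f)=\vt(0)$. For every $r>0$ we have $\tau_n=\tau(T_n(a+r\,\cdot))$.

\subsection{Herglotz functions and entire functions}
A real meromorphic function $m$ that maps $\bbC_+$ into itself has the form
\begin{equation}\label{eq:herg}
m(z)=\alpha z+\beta+\sum_kc_k\left(\frac1{\xi_k-z}-\frac{\xi_k}{1+\xi_k^2}\right),
\end{equation}
with $\alpha\ge0$, $\beta,\xi_k\in\bbR$, $c_k\ge0$ and $\sum c_k/(1+\xi_k^2)<\infty$. Conversely, every such expression either maps $\bbC_+$ into itself or is a real constant. It is of bounded type in $\bbC_+$ and satisfies
\begin{equation}\label{eq:hergbound}
|m(z)|\le c\,\frac{1+|z|^2}{|\Im z|},\qquad m(iy)=i\alpha y+o(y)\quad(y\to\infty).
\end{equation}
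We need three classical theorems on entire functions.
\begin{enumerate}
\item[(K)] (Krein \cite[Lecture 16]{Levin}) A real entire function $H\not\equiv0$ of bounded type in $\bbC_+$ has exponential type $\limsup_{y\to\infty}y^{-1}\log|H(iy)|$.
\item[(PL)] (Phragm\'en--Lindel\"of) An entire function of minimal exponential type which is $O(|y|)$ on the imaginary axis is a polynomial of degree at most one.
\item[(dB)] (de Branges \cite[Lemma 8]{dB}) If $H_1,H_2$ are entire of minimal exponential type and $\min(|H_1(z)|,|H_2(z)|)\le1/|\Im z|$ for all nonreal $z$, then one of them vanishes identically.
\end{enumerate}

\subsection{The edge functions}
We take two facts from \cite[Lemma 3.1 and Proposition 3.4]{BE}. First, $\tau\mapsto C_\tau$ is continuous, so these functions form a compact family. Second, $\Theta(z,m+i\infty)=m+2i\sqrt z$, while for $m\le\tau<m+1$
\begin{equation}\label{eq:real}
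\Theta(z,\tau)=m+1+2i\sqrt{z-v},\qquad 2\sqrt v=m+1-\tau,
\end{equation}
and for $0<y<\infty$
\begin{equation}\label{eq:ell}
\Theta(z,m+iy)=m+i\int_0^z\frac{\zeta-\lambda}{\sqrt{\zeta(\zeta-u)(\zeta-v)}}\,d\zeta.
\end{equation}
The triples $0<\lambda<u<v$ that occur in \eqref{eq:ell} are exactly those for which the right-hand side equals $m$ at $u$ and $m+1$ at $v$.

Let $Z(P,I)$ denote the number of zeros of $P$ in the interval $I$.

\begin{lemma}\label{lem:count}
Let $P_n$ be polynomials with real zeros such that $P_n(a+\rho_nz)-C_{\sigma_n}(z)\to0$. Then for every $R>0$ and all large $n$,
\[
\big|Z(P_n,[a-R\rho_n,a])-2\sqrt R\big|\le4.
\]
\end{lemma}
\begin{proof}
We claim that $D(x)=2\sqrt x+\Theta(-x,\tau)-\Re\tau$ lies in $[0,1]$ for all $x\ge0$ and $\tau\in\Upsilon$. For $\tau=m+i\infty$ and for real $\tau$ this is read off from the formulas. In the case \eqref{eq:ell}, $D(0)=0$ and
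\[
D'(x)=\frac1{\sqrt x}\left(1-\frac{x+\lambda}{\sqrt{(x+u)(x+v)}}\right)>0.
\]
The derivative of $\Theta(z,\tau)-2i\sqrt z$ is $O(|z|^{-3/2})$, so this function has a limit at infinity. It is real on the negative axis and has real part $m+1$ on $[v,\infty)$. Hence the limit is $m+1$, and $D(\infty)=1$.

The zeros of $C_\tau$ in $[-R,0]$ correspond to the half-integers in $[\Theta(-R,\tau),\Re\tau]$. So their number differs from $2\sqrt R$ by at most $2$. Apply Hurwitz's theorem along subsequences on which $\sigma_n$ converges in $\Upsilon/2\bbZ$. At most one zero is gained or lost at each endpoint.
\end{proof}

\section{Properties of Chebyshev functions}\label{sec:cheb}
We begin with uniqueness.

\begin{proposition}\label{prop:unique}
If $f,g\in\cT(F)$ and $f(i)=g(i)$, then $f=g$.
\end{proposition}
\begin{proof}
By (C1), a function in $\cT(F)$ is constant exactly when its value at $i$ lies in $[-1,1]$. So we may assume $f,g\in\cM$.

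Let $x_k$, $k_-\le k<k_+$, be the zeros of $f$. For $k_-<k<k_+$ choose $\xi_k\in F\cap(x_{k-1},x_k)$ with $|f(\xi_k)|=1$. Let $X$ be the union of the intervals $(\xi_k,x_k)$, together with $(-\infty,x_{k_-})$ if $k_-$ is finite. The function
\[
m_f(z)=\exp\int_X\left(\frac1{t-z}-\frac t{1+t^2}\right)dt
\]
maps $\bbC_+$ into itself. It continues to a real meromorphic function whose zeros are the $x_k$ and whose poles are the $\xi_k$, all simple. Write it in the form \eqref{eq:herg}. By (C2), the numbers $\ve_k=g(\xi_k)/f(\xi_k)$ lie in $[-1,1]$. Comparing residues, we obtain
\begin{equation}\label{eq:H}
\frac gf\,m_f=H+\Sigma,\qquad\Sigma(z)=\sum_k\ve_kc_k\left(\frac1{\xi_k-z}-\frac{\xi_k}{1+\xi_k^2}\right),
\end{equation}
where $H$ is real and entire. The function $\Sigma$ is a difference of two functions of the form \eqref{eq:herg} without linear term. Hence $H$ is of bounded type in $\bbC_+$, and by (K) and \eqref{eq:hergbound} it has minimal exponential type if $\ell_g\le\ell_f$. Let $\widetilde H$ be defined in the same way, with the roles of $f$ and $g$ exchanged.

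\emph{Step 1: if $H(z)=\alpha'z+\beta'$ with $|\alpha'|\le\alpha$, then $f=g$.} In this case
\[
\Big(1-\frac gf\Big)m_f=(\alpha-\alpha')z+\beta-\beta'+\sum_k(1-\ve_k)c_k\left(\frac1{\xi_k-z}-\frac{\xi_k}{1+\xi_k^2}\right)
\]
is again of the form \eqref{eq:herg}. It vanishes at $i$, so it vanishes identically.

\emph{Step 2: if $|g(iy)|\le|f(iy)|$ for all large $y$, then $f=g$.} Here $\ell_g\le\ell_f$, so $H$ has minimal type. By \eqref{eq:H} and \eqref{eq:hergbound}, $|H(iy)|\le(\alpha+o(1))|y|$. By (PL), Step 1 applies. By symmetry, the same conclusion holds if $|f(iy)|\le|g(iy)|$ for all large $y$.

\emph{Step 3: the general case.} If $\ell_f\ne\ell_g$, Step 2 applies. Otherwise both $H$ and $\widetilde H$ have minimal type. At each nonreal point one of $|g/f|$ and $|f/g|$ is at most $1$. Therefore
\[
\min(|H(z)|,|\widetilde H(z)|)\le c\,\frac{1+|z|^2}{|\Im z|}.
\]
Suppose that neither function is a polynomial. Then both have infinitely many zeros. Dividing each by a quadratic factor and a large constant, we get two nonzero functions that contradict (dB). So one of them, say $H$, is a polynomial. Either Step 1 applies, or $\lim_{y\to\infty}|H(iy)|/y\in(\alpha,\infty]$. In the latter case \eqref{eq:H} and \eqref{eq:hergbound} give $|g(iy)|>|f(iy)|$ for large $y$, and Step 2 applies.
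\end{proof}

\begin{lemma}\label{lem:closed}
Let $F_k\to F$ in $\cF$, let $f_k\in\cT(F_k)$, and let $f_k(i)$ be bounded. Then a subsequence of $f_k$ converges, and every limit belongs to $\cT(F)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:M}(ii) and Montel's theorem. Let $f_k\to f$. Every point of $F$ is a limit of points of $F_k$, so (C2) holds. As $F\ne\emptyset$, a constant limit lies in $[-1,1]$. If $f$ is nonconstant, Hurwitz's theorem gives (C1). Two consecutive zeros of $f$ are then limits of consecutive zeros of $f_k$. Between those lies a point $\xi_k\in F_k$ with $|f_k(\xi_k)|=1$, and any limit point of the $\xi_k$ verifies (C3).
\end{proof}

\begin{lemma}\label{lem:exist}
If $F\ne\emptyset$ is finite and $w\in\bbC$, then some $P\in\cT(F)$ satisfies $P(i)=w$.
\end{lemma}
\begin{proof}
We may assume $w\notin[-1,1]$. Call a real polynomial admissible if it is bounded by $1$ on $F$ and equals $w$ at $i$. A suitable polynomial vanishing on $F$ is admissible. Let $n\ge1$ be the least degree of an admissible polynomial. If $n=1$ we are done, so let $n\ge2$.

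The admissible polynomials of degree at most $n$ form a polyhedron on which the coefficient of $z^n$ does not vanish. Replacing $w$ by $-w$ if necessary, we may assume that this coefficient is positive. Let $P$ minimize it. Let $l\ge0$ be maximal such that there are $\xi_1<\dots<\xi_l$ in $F$ with $P(\xi_j)=(-1)^{l+1-j}$.

Suppose $l\le n-2$. Divide the set $\{x\in F:|P(x)|=1\}$ into maximal blocks on which $P$ has constant sign. There are $l$ blocks, the last one negative, possibly followed by one positive block. Place a zero immediately to the right of each of the $l$ blocks, and place $n-2-l$ zeros to the left of $F$. The monic polynomial $Q$ with these zeros has the sign of $P$ on every block. Then $P-\ve(z^2+1)Q$ is admissible for small $\ve>0$, contradicting minimality.

Hence there are $n-1$ points of $F$ at which $P$ alternates between $\pm1$, ending with $-1$. In view of its signs at $\pm\infty$, $P$ takes each value in $(-1,1)$ in each of the $n$ complementary intervals. This gives (C3), and (C1) by continuity of the roots.
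\end{proof}

\begin{prf}{Theorem \ref{thm:unique}}
Uniqueness is Proposition \ref{prop:unique}. Every $F\in\cF$ is a limit of finite sets, so existence follows from Lemmas \ref{lem:exist} and \ref{lem:closed}. If $(F_k,w_k)\to(F,w)$, then by Lemma \ref{lem:closed} and uniqueness every subsequence of $T(\cdot;F_k,w_k)$ has a further subsequence converging to $T(\cdot;F,w)$.
\end{prf}

Next we record two properties of polynomial Chebyshev functions.

\begin{lemma}\label{lem:poly}
\begin{enumerate}[{\rm(i)}]
\item Let $P$ be a real polynomial of degree at most $n$, $n\ge2$, bounded by $1$ on $F$. If $P$ alternates between $\pm1$ at $n$ points of $F$, then $P\in\cT(F)$.
\item If $P,Q\in\cT(F)$ are nonconstant polynomials whose degrees differ by at most one, then $|Z(P,I)-Z(Q,I)|\le10$ for every interval $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $c\in(-1,1)$, $P-c$ has an odd number of zeros between consecutive alternation points. So it has exactly one there, and at most one further zero, which is real and lies outside their convex hull. This gives (C1) and (C3).

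(ii) Let $P\ne Q$, and let $n$ be the larger degree. Choose $\deg P-1$ points for $P$ as in (C3), and let $N_P(t)$ count those in $(-\infty,t]$. Do the same for $Q$. Along each of these two sets, $P-Q$ is alternately $\ge0$ and $\le0$. Take the points of $P$ in $(-\infty,t]$ and those of $Q$ in $(t,\infty)$. After dropping at most one, we have at least $N_P(t)+\deg Q-N_Q(t)-2$ points with this weak alternation.

A nonzero polynomial of degree at most $n$ cannot alternate weakly at $n+2$ points. Indeed, its divided difference over these points vanishes and is a sum of terms of one sign, so all $n+2$ values would vanish. Hence $N_P(t)-N_Q(t)\le4$, and by symmetry $|N_P(t)-N_Q(t)|\le4$. Finally, $Z(P,(-\infty,t])-N_P(t)\in\{0,1\}$, and the same holds for $Q$.
\end{proof}

We finish with the half-line.

\begin{lemma}\label{lem:half}
Every nonconstant $f\in\cT(\bbR_-)$ equals $C_\tau(c\,\cdot)$ for some $\tau\in\Upsilon$ and $c>0$.
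\end{lemma}
\begin{proof}
The map $\vt=\vt_f$ is real on $\bbR_-$, so $k_-=-\infty$. Every slit has a base point in $\bbR_-$. Hence $k_+$ is finite, and $m=k_+-1$ satisfies $m\le\vt(0)\le m+1$. The slits with $k<m$ have their preimages in $\bbR_-$, so their heights are zero.

If $h_m>0$, the left base point of the $m$-th slit lies in $\bbR_-$, while the open interval between the base points does not meet $\bbR_-$. So the left base point is $0$, and we put $\tau=m+ih_m$. If $h_m=0$, we put $\tau=\vt(0)$ when $\vt(0)<m+1$, and $\tau=m+1+i\infty$ otherwise. In each case $\vt$ and $\Theta(\cdot,\tau)$ map $\bbC_+$ onto $\Pi(\tau)$ and send $0$ and $\infty$ to the same prime ends. They therefore differ by a dilation.
\end{proof}

\begin{lemma}\label{lem:tau}
Let $f_k\in\cT(F_k)$, where $0\in F_k$ and $F_k\cap(0,R_k)=\emptyset$ with $R_k\to\infty$. If $f_k\to C_\tau(c\,\cdot)$, then $\tau(f_k)\to\tau$ in $\Upsilon/2\bbZ$.
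\end{lemma}
\begin{proof}
We may take $c=1$. By Lemma \ref{lem:M}(iii), we may assume that $\vt_{f_k}\to\Theta(\cdot,\tau)$ locally uniformly on $\bbR$. In particular, $\Re\tau(f_k)=\vt_{f_k}(0)\to\Re\tau$. This settles the case $\tau\in\bbR\setminus\bbZ$.

Let $\tau=m+iy$ with $0\le y<\infty$. Then $\Theta(\cdot,\tau)$ takes both values $m\pm\frac12$ on $\bbR$. So the preimages $I_k$ of the $m$-th slits stay bounded, and the heights of these slits tend to $y$. One endpoint of $I_k$ lies in $F_k$, so $\min I_k\le0$ for large $k$. Also, $0$ is not interior to $I_k$. Hence either $\min I_k=0$ and $\tau(f_k)$ is the tip of the slit, or $\max I_k\le0$ and $\tau(f_k)=\vt_{f_k}(0)\ge m$. If $y>0$, the second case is excluded for large $k$, because then $\lambda\in I_k$, with $\lambda>0$ from \eqref{eq:ell}. Thus $\tau(f_k)\to\tau$.

Let $\tau=m+i\infty$ and $R>0$. For large $k$, $\vt_{f_k}(R)$ is close to $m+2i\sqrt R$, so its real part equals $m$. Hence either $\vt_{f_k}(0)<m$, or $\tau(f_k)=m+ih$ with $h\ge\Im\vt_{f_k}(R)$. As $R$ is arbitrary, $\tau(f_k)\to m+i\infty$.
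\end{proof}

\section{Scaling limits}\label{sec:scaling}
\subsection{Arbitrary points}
By the alternation theorem \cite[Theorem 1.1]{CSZ1}, $T_n$ alternates between $\pm1$ at $n+1$ points of $\sE$. Hence $T_n\in\cT(\sE)$, and $\sE_n$ is contained in $I=[\min\sE,\max\sE]$.

\begin{prf}{Theorem \ref{thm:general}}
The number $r_n$ is well defined by Lemma \ref{lem:M}(i). For $r>0$, \eqref{eq:G} gives
\begin{equation}\label{eq:blowup}
|T_n(\xi+ir)|\ge\sinh\big(ng_I(\xi+ir)\big)\to\infty,
\end{equation}
so $r_n\to0$. By compactness, the distance from $(\sE-\xi)/r_n$ to $\Tan(\sE,\xi)$ tends to zero, so sets $F_n$ as in the statement exist. Conditions (C1)--(C3) are invariant under affine changes of variable. Therefore
\[
T_n(\xi+r_nz)=T\big(z;(\sE-\xi)/r_n,w_n\big).
\]
By Theorem \ref{thm:unique}, $T(\cdot;F,w)$ is uniformly continuous on the compact set of pairs with $0\in F$ and $|w|=2$. This proves \eqref{eq:general}.

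If $T_{n_k}(\xi+\rho_kz)$ converges, then $\rho_k\to0$ by \eqref{eq:blowup} and Lemma \ref{lem:M}(i). Along a subsequence $(\sE-\xi)/\rho_k$ converges to a tangent set, and Lemma \ref{lem:closed} applies.
\end{prf}

\subsection{The Markov factor}
For the rest of this section we translate $a$ to $0$. If the gap is unbounded, $b$ now denotes any positive number. Let $n\ge2$.

Let $S_n$ be the polynomial of degree at most $n$, bounded by $1$ on $\sE$, which maximizes the value at a fixed point of $(0,b)$. Akhiezer's alternation theorem \cite[Theorem 3.2]{CSZ5} provides nodes $\xi_0<\dots<\xi_n$ in $\sE$ such that $S_n(\xi_j)$ is the sign of $L_j$ on $(0,b)$, where $L_0,\dots,L_n$ are the Lagrange fundamental polynomials. On the component of $\bbR\setminus\{\xi_j\}$ containing $(0,b)$ we get
\[
S_n=\sum_j|L_j|>\sum_jL_j=1.
\]
So this component does not meet $\sE$. Hence $0$ is a node, $S_n(0)=1$, and $S_n$ is extremal at every point of $(0,b)$. The signs at the nodes alternate except across the gap. Thus $\deg S_n\in\{n-1,n\}$, and $S_n\in\cT(\sE)$ by Lemma \ref{lem:poly}(i).

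When $[-\delta,0]\subset\sE$, the constant $2\pi^2q^2$ below is that of Kalmykov, Nagy and Totik \cite{KNT}. Related results for general sets are in \cite{CT,Tot}. We include a proof of the form we need.

\begin{proposition}\label{prop:markov}
The limit \eqref{eq:q} exists in $(0,\infty]$. We have $M_n/S_n'(0)\to1$ and $M_n/n^2\to2\pi^2q^2$. If $q<\infty$, then $\dist(-t,\sE)=o(t)$ as $t\downarrow0$.
\end{proposition}
\begin{proof}
The function $\zeta(z)=\sqrt{bz/(b-z)}$ maps $\Omega=(\bbC\setminus\bbR)\cup(0,b)$ conformally onto the right half-plane, and $\zeta(x)\sim\sqrt x$ as $x\downarrow0$. If $h$ is positive and harmonic in $\Omega$, the Poisson representation of $h\circ\zeta^{-1}$ gives
\begin{equation}\label{eq:poisson}
\frac{h(x)}{\zeta(x)}=c+\frac1\pi\int_\bbR\frac{d\sigma(t)}{t^2+\zeta(x)^2},\qquad0<x<b,
\end{equation}
with $c\ge0$ and a positive measure $\sigma$. This is nonincreasing in $x$. Taking $h=g_\sE$ for nonpolar $\sE$ shows that $q$ exists and is positive.

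Now take $h=G_{S_n}$. On $(0,b)$ we have $S_n=\cosh h$, so $h(x)/\zeta(x)\to\sqrt{2S_n'(0)}$ as $x\downarrow0$. Also $\log S_n\le h\le ng_\sE$ there. Therefore
\[
\frac{\log S_n(x)}{n\zeta(x)}\le\frac{\sqrt{2S_n'(0)}}n\le2\pi q,\qquad0<x<b.
\]
Comparison with Fekete polynomials shows that $n^{-1}\log S_n(x)\to g_\sE(x)$; see \cite[Theorem 2.4]{CSZ5}, and \cite[Section 5.5]{Ran} for polar $\sE$. Letting $n\to\infty$ and then $x\downarrow0$, we obtain $S_n'(0)/n^2\to2\pi^2q^2$.

By Lagrange interpolation, $S_n'(0)\le M_n\le\sum_j|L_j'(0)|$. If $\xi_j\ne0$, then $L_j(0)=0$ and so $|L_j'(0)|=S_n(\xi_j)L_j'(0)$. For the node $\xi_l=0$ we have $L_l'(0)=-\sum_{j\ne l}1/\xi_j\ge-n/b$, so $|L_l'(0)|\le L_l'(0)+2n/b$. Hence $M_n\le S_n'(0)+2n/b$, which proves both statements on $M_n$.

Finally, let $\sE$ be nonpolar and suppose that $\dist(-t,\sE)\ne o(t)$. Then there are $\ve\in(0,1/4)$ and small $t_k>0$ with $t_{k+1}\le t_k/4$ and $\dist(-t_k,\sE)>2\ve t_k$. Apply Harnack's inequality along the semicircle $|z|=t_k$, $\Im z\ge0$. It gives $g_\sE\ge c_1g_\sE(t_k)\ge c_2\sqrt{t_k}$ on $[-(1+\ve)t_k,-(1-\ve)t_k]$, with constants independent of $k$. Under $\zeta$, the upper side of this interval becomes a segment whose length and distance from $0$ are both comparable to $\sqrt{t_k}$. On it, the measure $\sigma$ for $h=g_\sE$ has density at least $c_2\sqrt{t_k}$. These segments are disjoint, and each contributes a fixed positive amount to $\int t^{-2}d\sigma(t)$. By \eqref{eq:poisson}, $q=\infty$.
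\end{proof}

Define $r_n'>0$ by $|S_n(ir_n')|=2$. By Lemma \ref{lem:M}(ii), the functions $S_n(r_n'z)$ form a normal family, so $r_n'S_n'(0)$ is bounded. Since $S_n'(0)\to\infty$, we have $r_n'\to0$.

\subsection{Non-porous edges}
\begin{lemma}\label{lem:scales}
Let $P_n,Q_n\in\cT(\sE)$ be polynomials whose degrees differ by at most one. If $P_n(\rho_nz)-C_{\sigma_n}(z)\to0$ and $Q_n(\rho_n'z)-C_{\sigma_n'}(z)\to0$, then $\rho_n/\rho_n'\to1$.
\end{lemma}
\begin{proof}
Suppose that $\rho_n\ge L\rho_n'$ for some $L>1$ and infinitely many $n$. For every $R>0$ and large such $n$, Lemmas \ref{lem:count} and \ref{lem:poly}(ii) give
\[
2\sqrt R+4\ge Z(P_n,[-R\rho_n,0])\ge Z(Q_n,[-LR\rho_n',0])-10\ge2\sqrt{LR}-14.
\]
This is false for large $R$. The roles of the two sequences are symmetric.
\end{proof}

\begin{prf}{Theorem \ref{thm:edge}}
Since the $C_\tau$ form a compact family, a scale may always be replaced by an asymptotically equal one.

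(i)$\Rightarrow$(iii). By (i), $\sE/r\to\bbR_-$ as $r\downarrow0$. For $\tau\in\Upsilon$ define $c(\tau)>0$ by $|C_\tau(ic(\tau))|=2$. This is a continuous function of $\tau$, by Lemma \ref{lem:M}(i) and the continuity of $\tau\mapsto C_\tau$.

By Lemmas \ref{lem:closed} and \ref{lem:half}, every subsequence of $T_n(r_nz)$ has a further subsequence converging to some $C_\tau(cz)$. The normalization at $i$ forces $c=c(\tau)$. By Lemma \ref{lem:tau}, $\tau_n\to\tau$ along this subsequence. With $\rho_n=r_n/c(\tau_n)$, both $T_n(\rho_nz)$ and $C_{\tau_n}(z)$ then converge to $C_\tau(z)$. Hence, along the full sequence,
\[
T_n(\rho_nz)-C_{\tau_n}(z)\to0.
\]

The same argument applies to $S_n$ and yields a scale $\rho_n'$. Now every limit $C_\tau$ equals $1$ at $0$ and is at least $1$ on $(0,\infty)$. This forces $\tau\in2\bbZ+i\infty$. Thus
\[
S_n(\rho_n'z)\to\cosh(2\pi\sqrt z)=1+2\pi^2z+\dots,
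\]
and $\rho_n'M_n\to2\pi^2$ by Proposition \ref{prop:markov}. Lemma \ref{lem:scales} gives $\rho_n/\rho_n'\to1$, and (iii) follows.

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). We have $\rho_n\to0$ by \eqref{eq:blowup}, and $\rho_{n+1}/\rho_n\to1$ by Lemma \ref{lem:scales} applied to $T_n$ and $T_{n+1}$. Given $\ve\in(0,1)$, choose $R$ with $2\sqrt R-2\sqrt{(1-\ve)R}\ge10$. By Lemma \ref{lem:count}, for large $n$ the interval $[-R\rho_n,-(1-\ve)R\rho_n]$ contains two zeros of $T_n$. By (C3) it contains a point of $\sE$. As $t\downarrow0$, we can write $t=(1+o(1))R\rho_n$ with $n=n(t)\to\infty$. Hence $\limsup\dist(-t,\sE)/t\le\ve$.

If (ii) holds, then so does (iii), and Lemma \ref{lem:scales} with $P_n=Q_n=T_n$ gives $\rho_nM_n\to2\pi^2$. In particular, the relation with scale $(nc)^{-2}$ implies $M_n/n^2\to2\pi^2c^2$, that is, $q=c$. Conversely, if $q<\infty$, then Proposition \ref{prop:markov} gives (i) and $M_n\sim2\pi^2(nq)^2$, so (iii) becomes \eqref{eq:BE}.
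\end{prf}

\begin{prf}{Corollary \ref{cor:zeros}}
Every tangent set $F$ at $0$ is an unbounded subset of $\bbR_-$. So a nonconstant $f\in\cT(F)$ is not a polynomial and has infinitely many zeros. They are simple, and by (C3) at most one lies in $[0,\infty)$. Along any subsequence on which $T_n(r_nz)$ converges, Hurwitz's theorem shows that $x_j^{(n)}/r_n$ and $x_l^{(n)}/r_n$ converge to distinct zeros of the limit. Hence $x_l^{(n)}-x_j^{(n)}\asymp r_n$.

Suppose that $r_n'/r_n\to0$ along a subsequence. Then $Z(S_n,[-r_n,0])\to\infty$, because every limit of $S_n(r_n'z)$ has infinitely many negative zeros, while $Z(T_n,[-r_n,0])$ stays bounded. This contradicts Lemma \ref{lem:poly}(ii). By symmetry, $r_n\asymp r_n'$.

A limit $f$ of $S_n(r_n'z)$ satisfies $f(0)=1$ and $f\ge1$ on $(0,\infty)$. If $f'(0)=0$, then $f$ takes values slightly below $1$ at nonreal points, contrary to (C1). So $r_n'S_n'(0)\asymp1$, and Proposition \ref{prop:markov} completes the proof.
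\end{prf}

\section{Jacobi inversion determines the phase for finite gap sets}\label{sec:finite}
Let $\Gamma\subset\Upsilon$ be the arc $\{i\infty\}\cup(-1,0)\cup\{-1+iy:0\le y\le\infty\}$. Put $\kappa(-1+i\infty)=\infty$, and for the other $\tau\in\Gamma$ put
\[
\kappa(\tau)=\int_0^\infty\sqrt x\,d\Re\Theta(x,\tau).
\]

\begin{lemma}\label{lem:kappa}
The map $\kappa:\Gamma\to[0,\infty]$ is a homeomorphism, and $C_\tau=\Psi(\cdot,\kappa(\tau))$ for $\tau\in\Gamma$.
\end{lemma}
\begin{proof}
Clearly $\kappa(i\infty)=0$. For $-1\le\tau<0$, \eqref{eq:real} gives
\[
\kappa(\tau)=\int_0^v\sqrt{\frac x{v-x}}\,dx=\frac{\pi v}2=\frac{\pi\tau^2}8,\qquad C_\tau(z)=\cosh(2\pi\sqrt{z-v}).
\]
For $\tau=-1+iy$ with $0<y<\infty$, \eqref{eq:ell} gives
\[
\kappa(\tau)=\int_u^v\frac{x-\lambda}{\sqrt{(x-u)(v-x)}}\,dx=\frac\pi2(u+v-2\lambda).
\]
Let $k^2=u/v$, and let $K',E'$ be the complete integrals of the complementary modulus. The condition at $u$ in \eqref{eq:ell} reads $\lambda=v(1-E/K)$. The condition at $v$ reads
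\[
1=2\sqrt v\,E'-\frac{2\lambda}{\sqrt v}K'=\frac{2\sqrt v}K(E'K+EK'-KK')=\frac{\pi\sqrt v}K,
\]
by Legendre's relation. This yields \eqref{eq:param} with $s=\kappa(\tau)$.

So the triples in \eqref{eq:ell} are parametrized by $k\in(0,1)$, and $k\mapsto y=\Im\Theta(\lambda,\tau)$ is a continuous bijection onto $(0,\infty)$. It is increasing, because $y\le2\sqrt\lambda\to0$ as $k\to0$. Finally, $K$ is increasing, and
\[
\frac d{dk}\big(2E-(1-k^2)K\big)=\frac{E-(1-k^2)K}k>0.
\]
Hence $s$ increases strictly from $\pi/8$ to $\infty$.
\end{proof}

Now let $\sE$ be as in Theorem \ref{thm:phase}. Parametrize the closed gaps by
\[
X_j(t)=a_j+(b_j-a_j)\sin^2(\pi t/2),\qquad0\le t\le1.
\]
The difference $\bom(b_j)-\bom(a_j)$ is the $j$-th basis vector $e_j$. So we can define continuous maps $\Phi_j:\bbR\to\bbR^p$ by
\[
\Phi_j(N+t)=Ne_j+\bom(X_j(t))-\bom(a_j),\qquad N\in\bbZ,\quad0\le t\le1.
\]
For $t\in\bbR^p$ let $\Phi(t)=\sum_j\Phi_j(t_j)$. Then \eqref{eq:JIP} says that $\Phi(t_n)=n\bom(\infty)$, with $N_{n,j}=\lfloor t_{n,j}\rfloor$ and $y_{n,j}=X_j(\{t_{n,j}\})$. We need the following quantitative form of the classical inversion theorem.

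\begin{lemma}\label{lem:abel}
Each $\Phi_j$ is smooth on $[0,1]$, and $\Phi$ is a bi-Lipschitz bijection of $\bbR^p$.
\end{lemma}
\begin{proof}
Let $R(x)=\prod_{j=0}^p(x-a_j)(x-b_j)$. It is classical \cite{Widom} that $\bom'=\pm\mathbf p/\sqrt{|R|}$ in each bounded gap, where the components of $\mathbf p$ form a basis of the real polynomials of degree less than $p$. Thus $\Phi_j'(t)=\varphi_j(t)\mathbf p(X_j(t))$, with $\varphi_j$ smooth and nonvanishing on $[0,1]$. The closed gaps are disjoint. By Vandermonde's formula, $\det(\Phi_1'(t_1),\dots,\Phi_p'(t_p))$ therefore has constant sign and is bounded away from zero for $t_j\notin\bbZ$.

We have $\Phi(t)-\Phi(t')=V(t-t')$, where the $j$-th column of $V$ is the mean of $\Phi_j'$ between $t_j'$ and $t_j$, or any value of $\Phi_j'$ if $t_j=t_j'$. The entries of $V$ are bounded. By multilinearity, $\det V$ is a mean of the above determinants, so $V^{-1}$ is bounded too. Hence $\Phi$ is bi-Lipschitz. Its image is closed, and it is open by invariance of domain.
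\end{proof}

\begin{prf}{Theorem \ref{thm:phase}}
Normalize $\vt_n$ by $\vt_n(a_0)=0$, and let $\nu_n=d\Re\vt_n=n\mu_{\sE_n}$. The $n+1$ alternation points of $T_n$ divide $[b_0,a_0]$ into $n$ intervals. Each has $\nu_n$-mass one, and on each the support of $\nu_n$ is an interval. We will use the monotonicity of equilibrium measures:
\begin{equation}\label{eq:mono}
\nu_n\ge n\mu_A\ \text{ on }\sE_n\quad\text{for every compact }A\supset\sE_n.
\end{equation}

Each bounded gap $(a_j,b_j)$ lies in one of the $n$ intervals, which we call $J_j$. By \eqref{eq:mono} with $A=[b_0,a_0]$, each component of $\sE$ has $\nu_n$-mass greater than one for large $n$. Then $J_1,\dots,J_p$ are distinct. Let $L_{n,j}$ be the number of intervals to the right of $J_j$. Let $\widehat\nu_j$ be the probability measure on $[0,1]$ obtained from $\nu_n|_{J_j}$ by projecting to the nearest point of $[a_j,b_j]$ and applying $X_j^{-1}$. Let $\bar t_{n,j}$ be its barycenter.

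\emph{Step 1: $t_{n,j}=L_{n,j}+\bar t_{n,j}+O(n^{-2})$.} The function $\bom$ is continuous on $\overline\bbC$ and harmonic outside $\sE_n$, so $n\bom(\infty)=\int\bom\,d\nu_n$. On $\sE$, $\omega_k$ is $1$ to the right of the $k$-th gap and $0$ to the left. Summing over the $n$ intervals gives
\begin{equation}\label{eq:exact}
n\bom(\infty)=\sum_{j=1}^p\Big(L_{n,j}e_j+\int\Phi_j\,d\widehat\nu_j\Big).
\end{equation}

Let $[u_n,v_n]$ be the projection of the support of $\nu_n|_{J_j}$ to $[a_j,b_j]$. It has $\nu_n$-mass at most one, so \eqref{eq:mono} with $A=[b_0,a_0]$ gives $v_n-u_n\to0$. Hence for large $n$ one of $b_j-v_n$ and $u_n-a_j$ is at least $(b_j-a_j)/3$. By symmetry, assume it is the first. Take $A=[b_0,v_n]\cup[b_j,a_0]$. Its equilibrium density is
\[
\frac{|x-\lambda_A|}{\pi\sqrt{|(x-b_0)(x-v_n)(x-b_j)(x-a_0)|}},
\]
where $\lambda_A\in(v_n,b_j)$ depends continuously on $v_n$. So $\lambda_A-v_n$ is bounded below, and the density is at least $c(v_n-x)^{-1/2}$ on $[u_n,v_n]$. Now \eqref{eq:mono} gives $v_n-u_n=O(n^{-2})$.

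Since $X_j^{-1}$ is H\"older continuous of order $1/2$, the support of $\widehat\nu_j$ has diameter $O(1/n)$. Taylor's formula at the barycenter gives $\int\Phi_j\,d\widehat\nu_j=\Phi_j(\bar t_{n,j})+O(n^{-2})$. Step 1 follows from \eqref{eq:exact} and Lemma \ref{lem:abel}.

\emph{Step 2: the barycenter determines the limit.} We drop the index $j=1$. On $J_1$ we have $-1\le\Re\vt_n+L_n\le0$. By \eqref{eq:BE} and Lemma \ref{lem:M}(iii), every subsequence has a further subsequence along which
\begin{equation}\label{eq:sub}
(-1)^{L_n}T_n\Big(a+\frac z{(nq)^2}\Big)\to C_\tau(z),\qquad
\theta_n(x):=\vt_n\Big(a+\frac x{(nq)^2}\Big)+L_n\to\Theta(x,\tau),
\end{equation}
the latter locally uniformly on $\bbR$. Here $-1\le\Re\Theta(\cdot,\tau)\le0$ on $[0,\infty)$, so $\tau\in\Gamma$. We claim that
\[
\bar s_n:=\frac\pi2nq\sqrt{b_1-a}\;\bar t_n\to\kappa(\tau).
\]
For large $R$, $\Theta(R,\tau)$ has positive imaginary part. So $\Re\theta_n(R)$ is an integer for large $n$, and it equals $\Re\Theta(R,\tau)$.

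If $\tau\ne-1+i\infty$, this integer is $0$. Then $\nu_n|_{J_1}$ has no mass to the right of $a+R/(nq)^2$, and
\[
\bar s_n=(1+o(1))\int_0^R\sqrt x\,d\Re\theta_n(x)\to\kappa(\tau).
\]
If $\tau=-1+i\infty$, the integer is $-1$. Then all the mass lies to the right of $a+R/(nq)^2$, so $\bar s_n\ge\sqrt R$. Since $R$ is arbitrary, the claim follows.

\emph{Step 3: conclusion.} Put $s_n=nq\sqrt{y_n-a}=nq\sqrt{b_1-a}\,\sin(\pi\{t_n\}/2)$. By Step 1, we may assume along the subsequence that $N_n-L_n$ is a constant in $\{-1,0,1\}$.
\begin{enumerate}[(a)]
\item If it is $0$, then $\{t_n\}-\bar t_n=O(n^{-2})$, so $s_n\to\kappa(\tau)$.
\item If it is $1$, then $\{t_n\}=O(n^{-2})$ and $\bar t_n\to1$, so $s_n\to0$ and $\kappa(\tau)=\infty$.
\item If it is $-1$, then $\{t_n\}\to1$ and $\bar t_n=O(n^{-2})$, so $s_n\to\infty$ and $\kappa(\tau)=0$.
\end{enumerate}
Recall that $\Psi(\cdot,\infty)=-\Psi(\cdot,0)$. In all three cases Lemma \ref{lem:kappa} gives $(-1)^{N_n-L_n}\Psi(\cdot,s_n)\to C_\tau$. Together with \eqref{eq:sub}, this proves the theorem.
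\end{prf}

\begin{prf}{Corollary \ref{cor:two}}
Let $R(t)=(1-t^2)(t-a)(b-t)$ and $I=\int_a^bR^{-1/2}dt$. For $a\le x\le b$,
\[
\omega_1(x)=\frac1I\int_a^x\frac{dt}{\sqrt{R(t)}},\qquad g_\sE(x)=\int_a^x\frac{\lambda_\sE-t}{\sqrt{R(t)}}\,dt,\qquad\lambda_\sE=\frac1I\int_a^b\frac{t\,dt}{\sqrt{R(t)}}.
\]
As $x\downarrow a$ we get $g_\sE(x)/\omega_1(x)\to I(\lambda_\sE-a)=2\pi\gamma$, so $q\sqrt{x-a}\sim\gamma\omega_1(x)$. The solution of \eqref{eq:JIP} is $N_n=\lfloor n\alpha\rfloor$, $\omega_1(y_n)=\{n\alpha\}$. Hence $nq\sqrt{y_n-a}$ and $\gamma n\{n\alpha\}$ have the same limits in $[0,\infty]$ along the same subsequences. This proves \eqref{eq:two}.

If $-\Psi(\cdot,s)$ is a limit for some $0<s<\infty$, then by \eqref{eq:two} and Lemma \ref{lem:kappa} there is a subsequence with $\lfloor n\alpha\rfloor$ odd and $\gamma n\{n\alpha\}\to s$. Letting $s\to0$ shows that \eqref{eq:dioph} is necessary.

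Conversely, take pairs $(n,m)$ with $m$ odd and $\ve=n(n\alpha-m)\downarrow0$. Given $0<s<\infty$, choose $k\in\bbN$ of prescribed parity with $|k-\sqrt{s/(\gamma\ve)}|\le1$. Then $k(n\alpha-m)\le k\ve\to0$. So eventually $\lfloor kn\alpha\rfloor=km$, and $\gamma kn\{kn\alpha\}=\gamma k^2\ve\to s$. Thus both $\pm\Psi(\cdot,s)$ are limits. The set of limits is closed, so it contains every $C_\tau$.

For the last claim, let $m_k/n_k$ be the convergents of an irrational $\alpha=[0;c_1,c_2,\dots]$. For even $k$ we have $0<n_k(n_k\alpha-m_k)<1/c_{k+1}$. Since $m_{k-1}$ and $m_{k-2}$ are coprime, one of the choices $c_k\in\{1,2\}$ makes $m_k=c_km_{k-1}+m_{k-2}$ odd. Fix $A\in\bbN$. Given $c_1,\dots,c_{k-1}$, the conditional Lebesgue probability that $m_k$ is odd and $c_{k+1}\ge A$ is therefore at least $c/A$, with an absolute constant $c>0$ \cite[Chapter III]{Kh}. By the conditional Borel--Cantelli lemma, this happens for infinitely many even $k$, for almost every $\alpha$. So \eqref{eq:dioph} holds for almost every $\alpha$. For fixed $b$, $\alpha$ is a nonconstant real analytic function of $a$, so preimages of null sets are null.
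\end{prf}

\end{document}
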